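\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{{\rm C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\FF}{F_1\times F_2}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hZ}{\widehat{\mathbb{Z}}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Conjugacy separability of fibre products and finite extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the conjugacy separable full subdirect products of two non-abelian free groups in terms of the common quotient $P$ of the factors. Such a product is conjugacy separable if and only if each cyclic subgroup $\langle g\rangle\leqslant P$ is the intersection of the images of the centralizers of lifts of $g$ to finite extensions of $P$. There is a version for every non-trivial extension-closed pseudovariety $\cC$ of finite groups. More generally, we give an exact criterion for any subdirect product of two $\cC$-hereditarily conjugacy separable groups.

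We then construct a group with a finite classifying space which satisfies this condition but is not cyclic subgroup separable. This settles a question of Minasyan: a $\cC$-conjugacy separable full subdirect product of two non-abelian free groups whose quotient is not cyclic subgroup $\cC$-separable exists precisely when $\cC$ contains all finite solvable groups. One finitely generated group serves for all such $\cC$.
\end{abstract}

\maketitle

\section{Introduction}
Let $\cC$ be a \emph{pseudovariety of groups}, that is, a class closed under isomorphisms, subgroups, quotients and finite direct products. The normal subgroups of a group $G$ with quotient in $\cC$ are called \emph{co-$\cC$ subgroups}, and their cosets form a basis of the \emph{pro-$\cC$ topology} on $G$. The group $G$ is \emph{$\cC$-conjugacy separable} if its conjugacy classes are closed in this topology, and \emph{cyclic subgroup $\cC$-separable} if its cyclic subgroups are closed. It is \emph{$\cC$-hereditarily conjugacy separable} if all of its open subgroups are $\cC$-conjugacy separable. We drop $\cC$ from these terms when it is the class of all finite groups.

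A subgroup $G\leqslant\FF$ is a \emph{subdirect product} if it projects onto both factors. It is \emph{full} if, moreover, $N_i=G\cap F_i$ is non-trivial for $i=1,2$. Every subdirect product is a \emph{fibre product}
\[G=\{(f_1,f_2)\in\FF\mid\psi_1(f_1)=\psi_2(f_2)\}\]
of two epimorphisms $\psi_i:F_i\to P$ with kernels $N_i$. We call $P\cong F_1/N_1$ the \emph{common quotient}. Since the work of Miha\u{\i}lova \cite{Mih} and Miller \cite{Miller}, conjugacy in $G$ has been studied through the properties of $P$.

Extending results of Martino and Minasyan \cite{MM}, Minasyan \cite{M} obtained two criteria of this kind. For a full subdirect product of non-abelian free groups, and a non-trivial extension-closed pseudovariety of finite groups $\cC$, they read as follows:
\begin{itemize}
\item if $G$ is $\cC$-conjugacy separable then $P$ is residually-$\cC$ \cite[Thm.~1.1]{M};
\item if $P$ is cyclic subgroup $\cC$-separable then $G$ is $\cC$-conjugacy separable \cite[Prop.~4.5]{M}.
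\end{itemize}
He proved the converse of the second statement when $\cC$ omits some cyclic group of prime order \cite[Thm.~7.6]{M}, and asked whether this converse can ever fail \cite[Question~4.20]{M}. To our knowledge the question has remained open, in particular for the class of all finite groups. The algorithmic analogue was settled by Bridson \cite{Bridson}: a finitely generated full subdirect product of two torsion-free hyperbolic groups has solvable conjugacy problem exactly when membership in the cyclic subgroups of $P$ is uniformly decidable.

We show that the exact condition for conjugacy separability lies strictly between residual finiteness and cyclic subgroup separability of $P$. It involves the finite extensions of $P$.

\begin{defn}\label{def:weak}
A \emph{$\cC$-extension} of a group $P$ is an epimorphism $\pi:E\to P$ whose kernel $A$ satisfies $A\in\cC$ and $E/\C_E(A)\in\cC$. For $e\in E$ put
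\[Z(e)=\pi(\C_E(e))\leqslant P.\]
We say that $P$ is \emph{weakly cyclic subgroup $\cC$-separable} if for all $g\in P$ and $x\in P\setminus\langle g\rangle$ there are a $\cC$-extension $E$ of $P$ and a lift $e\in E$ of $g$ such that $x\notin Z(e)$.
\end{defn}

Thus we ask for a lift of $g$ which commutes with no lift of $x$. If $\cC$ is the class of all finite groups, a $\cC$-extension is just an extension with finite kernel.

\begin{thm}\label{thm:main}
Let $\cC$ be a pseudovariety of groups, and let $F_1,F_2$ be acylindrically hyperbolic groups without non-trivial finite normal subgroups. Let $G\leqslant\FF$ be a full subdirect product with common quotient $P$. If $G$ is $\cC$-conjugacy separable then $P$ is weakly cyclic subgroup $\cC$-separable. The converse holds in each of the following cases:
\begin{itemize}
\item[(a)] $\cC$ is a non-trivial extension-closed pseudovariety of finite groups and $F_1,F_2$ are free (of any rank at least $2$);
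\item[(b)] $\cC$ is the class of all finite groups and each $F_i$ is either free or a torsion-free virtually compact special hyperbolic group.
\end{itemize}
\end{thm}

Weakly cyclic subgroup $\cC$-separable groups are residually-$\cC$ (Lemma~\ref{lem:between}), so the first assertion strengthens \cite[Thm.~1.1 and Cor.~4.10]{M} in their full generality. The converse needs some assumption on the factors, since for $P=\{1\}$ it says that they are conjugacy separable. (A torsion-free hyperbolic group which is not residually finite has been announced in \cite{OpenAI}.)

The new condition is equivalent to cyclic subgroup separability if $P$ does not contain $\Z^2$; see Proposition~\ref{prop:agree}. Our second result shows that in general it is weaker. Let $\cS$ denote the class of finite solvable groups.

\begin{thm}\label{thm:example}
There exists a group $P$ with a finite classifying space such that
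\begin{itemize}
\item[(i)] $P$ is weakly cyclic subgroup $\cS$-separable;
\item[(ii)] there are $g,x\in P$ such that $\langle g,x\rangle\cong\Z^2$ and, in every finite quotient of $P$, the image of $x$ is a power of the image of $g$.
\end{itemize}
\end{thm}

Together these results answer Minasyan's question for every $\cC$.

\begin{cor}\label{cor:answer}
For a non-trivial extension-closed pseudovariety of finite groups $\cC$ the following are equivalent:
\begin{itemize}
\item[(1)] $\cS\subseteq\cC$;
\item[(2)] there is a $\cC$-conjugacy separable full subdirect product of two non-abelian free groups whose common quotient is not cyclic subgroup $\cC$-separable.
\end{itemize}
Moreover, a single finitely generated subdirect product satisfies {\rm(2)} for all $\cC\supseteq\cS$.
\end{cor}

A group as in (2) is never finitely presented, by a theorem of Baumslag and Roseblade \cite{BR}. With hyperbolic factors this restriction disappears.

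\begin{cor}\label{cor:fp}
There are a torsion-free hyperbolic $C'(1/6)$-group $F$ and a finitely presented conjugacy separable full subdirect product $G\leqslant F\times F$ whose common quotient is not cyclic subgroup separable.
\end{cor}

The sufficiency in Theorem~\ref{thm:main} comes from a criterion that assumes neither hyperbolicity nor fullness, and puts no restriction on centralizers. It applies, for instance, to right angled Artin groups \cite{M-RAAG} and to virtually compact special hyperbolic groups with torsion \cite{MZ}. Given $\psi_1$ and $\psi_2$, call a $\cC$-extension $\pi:E\to P$ \emph{admissible} if both \emph{pull-backs}
\[\widetilde F_i=\{(f,a)\in F_i\times E\mid\psi_i(f)=\pi(a)\},\qquad i=1,2,\]
are residually-$\cC$.

\begin{thm}\label{thm:general}
Let $\cC$ be an extension-closed pseudovariety of finite groups, let $F_1,F_2$ be $\cC$-hereditarily conjugacy separable groups, and let $G$ be the fibre product of epimorphisms $\psi_i:F_i\to P$. Then $G$ is $\cC$-conjugacy separable if and only if for every $(g_1,g_2)\in G$ the subgroups $J_i=\psi_i(\C_{F_i}(g_i))$ satisfy
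\begin{equation}\label{eq:general}
J_2J_1=\bigcap_{e}J_2\,Z(e)\,J_1,
\end{equation}
where $e$ runs over all lifts of $\psi_1(g_1)$ to all admissible $\cC$-extensions of $P$.
\end{thm}

Section~\ref{sec:weak} develops the basic properties of Definition~\ref{def:weak}, and Section~\ref{sec:crit} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:general}. The translation of conjugacy into double cosets, and the use of elements generating their own centralizers, follow \cite{M}. That central extensions of $P$ influence the finite quotients of $G$ is well known; see \cite{Bridson-Schur,MM}.

Theorem~\ref{thm:example} is proved in Section~\ref{sec:example}. Proposition~\ref{prop:agree} explains the main difficulty. In the profinite completion of $P$ we must have $x=g^\lambda$ for a profinite integer $\lambda$ which is irrational at \emph{every} prime, and this has to be forced by finitely many relations. We take $\lambda$ to be the unique solution in $\hZ$ of
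\[\lambda=1+6\left((2+\sqrt3)^\lambda+(2-\sqrt3)^\lambda\right).\]
This choice is inspired by Lenstra's fixed points of the Fibonacci map on $\hZ$ \cite{Lenstra}. The equation says that the closures of two subsets of $\Z^3$ meet at a non-integral point. We turn this into the relation $x=g^\lambda$ by three HNN-extensions, modelled on Higman's rope trick (\cite{Higman}, \cite[Sec.~IV.7]{LS}), while keeping control of the pro-$\cS$ topology.

\section{Background}
\subsection{Notation}
For a subgroup $H\leqslant G$ and $g\in G$ we write $g^H=\{hgh^{-1}\mid h\in H\}$, and $\C_H(\cdot)$ denotes the centralizer in $H$. Unless stated otherwise, topological terms refer to the pro-$\cC$ topology; all homomorphisms are continuous for it. The $p$-component of $\nu\in\hZ=\prod_p\Z_p$ is denoted by $\nu_p$. Results of \cite{M} are numbered as in its arXiv version.

\subsection{The pro-$\cC$ topology}
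The following standard facts can be found in \cite[Lemmas 3.3, 3.4, 3.10 and 4.2]{M}.

\begin{lemma}\label{lem:top}
Let $\cC$ be an extension-closed pseudovariety of finite groups.
\begin{itemize}
\item[(i)] A subset of a quotient of a group $G$ is closed if and only if its full preimage in $G$ is closed.
\item[(ii)] Let $H$ be an open subgroup of $G$. Every subset which is closed in the pro-$\cC$ topology of $H$ is closed in $G$. If $H$ is cyclic subgroup $\cC$-separable then so is $G$.
\item[(iii)] If $\cC$ is non-trivial then free groups are $\cC$-hereditarily conjugacy separable.
\end{itemize}
\end{lemma}

\subsection{Hyperbolic groups and fibre products}
Non-abelian free groups and non-elementary hyperbolic groups are acylindrically hyperbolic. We need only one property of this class.

\begin{lemma}[{\cite[Lemma 2.4]{M}}]\label{lem:acyl}
Let $F$ be an acylindrically hyperbolic group without non-trivial finite normal subgroups, and let $\{1\}\neq N\lhd F$. Then every coset of $N$ contains an element $f$ with $\C_F(f)=\langle f\rangle$.
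\end{lemma}

\begin{lemma}\label{lem:special}
Let $F$ be a virtually compact special hyperbolic group. Then $F$ is hereditarily conjugacy separable, and every group mapping onto $F$ with finite kernel is residually finite.
\end{lemma}

\begin{proof}
The first claim is \cite[Thm.~1.1]{MZ}. By \cite[Sec.~3]{MZ}, $F$ is residually finite and cohomologically good, and this implies the second claim (\cite[Exercises in Sec.~I.2.6]{Serre}, \cite[Sec.~2]{Lor}).
\end{proof}

\begin{lemma}[{\cite{Mih,BBMS}; see \cite[Lemmas 2.2, 2.3]{M}}]\label{lem:123}
Let $\psi:F\to P$ be an epimorphism of finitely presented groups, and let $G\leqslant F\times F$ be the fibre product of $\psi$ with itself. Then $G$ is finitely generated. If $\ker\psi$ is finitely generated and $P$ is of type $\mathrm F_3$, then $G$ is finitely presented.
\end{lemma}

\section{Weak cyclic subgroup separability}\label{sec:weak}
In this section we compare Definition~\ref{def:weak} with the two conditions used in \cite{M}.

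\begin{rem}\label{rem:directed}
Any lift $e$ of $g\in P$ satisfies $\langle g\rangle\leqslant Z(e)\leqslant\C_P(g)$. If $e\in E$ and $e'\in E'$ are lifts of $g$ to two $\cC$-extensions, then the fibre product of $E$ and $E'$ over $P$ is a $\cC$-extension, and $Z((e,e'))=Z(e)\cap Z(e')$.
\end{rem}

\begin{lemma}\label{lem:between}
Let $\cC$ be a pseudovariety of groups and let $P$ be a group.
\begin{itemize}
\item[(i)] If $P$ is weakly cyclic subgroup $\cC$-separable then it is residually-$\cC$.
\item[(ii)] Suppose that $\cC$ is non-trivial and consists of finite groups. If $g,x\in P$ and $x$ is not in the closure of $\langle g\rangle$, then $x\notin Z(e)$ for some lift $e$ of $g$ to a $\cC$-extension. In particular, cyclic subgroup $\cC$-separability implies its weak version.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A lift $e$ of $1$ lies in the kernel $A$, so $Z(e)$ contains the co-$\cC$ subgroup $\pi(\C_E(A))$ of $P$. By assumption these subgroups $Z(e)$ have trivial intersection.

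(ii) Choose a prime $p$ with $\Z/p\in\cC$, and a quotient $M\in\cC$ of $P$ in which the images satisfy $\bar x\notin\langle\bar g\rangle$. Let $A=(\Z/p)[M]$, with basis $\{\delta_m\}_{m\in M}$ permuted by $P$ through left multiplication. Then $E=A\rtimes P$ is a $\cC$-extension of $P$. Put $e=(\delta_1,g)$. If $(a,x)$ commuted with $e$ we would have $a+\delta_{\bar x}=\delta_1+ga$. Summing the coefficients over $\langle\bar g\rangle$ gives $0=1$ in $\Z/p$, a contradiction.
\end{proof}

\begin{prop}\label{prop:agree}
Let $\cC$ be an extension-closed pseudovariety of finite groups, and let $P$ be weakly cyclic subgroup $\cC$-separable, with pro-$\cC$ completion $\widehat P$. Suppose that $g,x\in P$, and that $x$ lies in the closure of $\langle g\rangle$ but not in $\langle g\rangle$. Then $\cS\subseteq\cC$, $\langle g,x\rangle\cong\Z^2$, and $x=g^\lambda$ in $\widehat P$ for some $\lambda\in\hZ$ with $\lambda_p\notin\Q$ for all primes $p$.
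\end{prop}

\begin{proof}
By Lemma~\ref{lem:between}.(i), $P$ embeds in $\widehat P$. We claim that for each $u\in P$ of infinite order the closure of $\langle u\rangle$ in $\widehat P$ is isomorphic to $\hZ$. Otherwise its Sylow $p$-subgroup is finite for some $p$. After replacing $u$ by a power, we may assume that $u$ has order prime to $p$ in every quotient of $P$ belonging to $\cC$.

Let $e$ be a lift of $u^p$ to a $\cC$-extension $E$ with kernel $A$. Put $C=\C_E(A)$, and let $v\in E$ be a lift of $u$. Since $E/AC\in\cC$ is a quotient of $P$, the $p$-part of the element $vC$ of the finite group $E/C$ lies in $AC/C$. So, multiplying $v$ by an element of $A$, we can arrange that $v^m\in C$ for some $m$ prime to $p$. Then $v^m$ commutes with $e\in Av^p$. Hence $Z(e)$ contains $u^m$ and $u^p$, and therefore $u$. As $u\notin\langle u^p\rangle$ and $e$ was arbitrary, this contradicts the hypothesis on $P$. The claim is proved.

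Finite subsets of $P$ are closed, so $g$ has infinite order. By the claim $\hZ$ is a pro-$\cC$ group, whence $\cS\subseteq\cC$, and $x=g^\lambda$ for a unique $\lambda\in\hZ\setminus\Z$. Since $\hZ/\Z$ is torsion-free, $1$ and $\lambda$ are linearly independent over $\Z$, so $\langle g,x\rangle\cong\Z^2$. Finally, for integers $(i,j)\neq(0,0)$, the claim applied to $g^ix^j=g^{i+j\lambda}$ gives $i+j\lambda_p\neq0$ for all $p$.
\end{proof}

\section{Criteria for conjugacy separability}\label{sec:crit}
Throughout this section $G$ is the fibre product of epimorphisms $\psi_i:F_i\to P$. We identify $N_1=\ker\psi_1$ with $N_1\times\{1\}\lhd G$. Given $g=(g_1,g_2)\in G$, we write $\bar g=\psi_1(g_1)$ and $J_i=\psi_i(\C_{F_i}(g_i))\leqslant\C_P(\bar g)$. For $x\in F_1$ with $\psi_1(x)\in\C_P(\bar g)$ put
\[g_x=(xg_1x^{-1},g_2)\in G.\]
A pair $(d_1,d_2)\in\FF$ conjugates $g$ to $g_x$ exactly when $d_1\in x\C_{F_1}(g_1)$ and $d_2\in\C_{F_2}(g_2)$. Therefore
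\begin{equation}\label{eq:conj}
g_x\in g^G\iff\psi_1(x)\in J_2J_1.
\end{equation}
Our task is to decide when $g_x$ lies in the closure of $g^G$.

\subsection{From quotients of $G$ to extensions of $P$}

\begin{lemma}\label{lem:split}
Let $\cC$ be an extension-closed pseudovariety and let $E$ be a $\cC$-extension of $P$. If $F_i$ is residually-$\cC$ and $\psi_i$ lifts to a homomorphism $F_i\to E$, then the pull-back $\widetilde F_i$ is residually-$\cC$.
\end{lemma}

\begin{proof}
We have $\widetilde F_i\cong A\rtimes F_i$, where $A$ is the kernel of the extension. The image $M$ of $F_i$ in $\mathrm{Aut}(A)$ embeds in $E/\C_E(A)$, so $A\rtimes M\in\cC$. Now $\widetilde F_i$ embeds in $(A\rtimes M)\times F_i$.
\end{proof}

\begin{lemma}\label{lem:quot-ext}
Let $\cC$ be a pseudovariety of groups, let $g\in G$, and let $\varphi:G\to M$ be an epimorphism with $M\in\cC$. Then there are a $\cC$-extension $E$ of $P$ and a lift $e\in E$ of $\bar g$ such that $\varphi(g_x)\in\varphi(g^G)$ whenever $\psi_1(x)\in J_2Z(e)J_1$. If $\cC$ is extension-closed and $F_1,F_2$ are residually-$\cC$, then $E$ is admissible.
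\end{lemma}

\begin{proof}
The subgroup $N'=N_1\cap\ker\varphi$ is normal in $G$, and hence in $F_1$, because $G$ projects onto $F_1$. Put $E=F_1/N'$ and $e=g_1N'$. The kernel $A=N_1/N'$ of $E\to P$ embeds in $M$. The groups $E$ and $G$ induce the same automorphisms of $A$, and $\ker\varphi$ acts trivially, so $E/\C_E(A)$ is a quotient of $M$. Thus $E$ is a $\cC$-extension.

Suppose that $\psi_1(x)=\psi_2(c_2)\psi_1(y)\psi_1(c_1)$, where $c_i\in\C_{F_i}(g_i)$ and $y\in F_1$ satisfies $yg_1y^{-1}\in g_1N'$. Put $d=xc_1^{-1}y^{-1}$. Then $(d,c_2)\in G$ and
\[xg_1x^{-1}=dyg_1y^{-1}d^{-1}\in dg_1d^{-1}N'.\]
So $g_x\in(d,c_2)g(d,c_2)^{-1}N'$, and $\varphi(g_x)\in\varphi(g^G)$.

Under the additional assumptions, $\widetilde F_1$ is residually-$\cC$ by Lemma~\ref{lem:split}, while $\widetilde F_2\cong G/N'$ embeds in $F_2\times M$.
\end{proof}

\subsection{From extensions of $P$ to quotients of $G$}
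In this subsection $\cC$ is an extension-closed pseudovariety of finite groups.

\begin{lemma}\label{lem:finite-by}
Let $\widetilde F$ be a residually-$\cC$ group with a finite normal subgroup $A$. If $F=\widetilde F/A$ is $\cC$-hereditarily conjugacy separable then $\widetilde F$ is $\cC$-conjugacy separable.
\end{lemma}

\begin{proof}
Choose a co-$\cC$ subgroup $U\lhd\widetilde F$ with $U\cap A=\{1\}$. Let $u\in\widetilde F$, and denote by $f$ and $U'$ the images of $u$ and $U$ in $F$. The set $f^{U'}$ is a conjugacy class of the open subgroup $U'\langle f\rangle$, so it is closed in $F$ by Lemma~\ref{lem:top}.(ii). Its preimage $u^UA$ is therefore closed. Since $u^U\subseteq uU$ and $U\cap A=\{1\}$, the set $u^U=u^UA\cap uU$ is closed too. The class $u^{\widetilde F}$ is a finite union of conjugates of $u^U$.
\end{proof}

\begin{lemma}\label{lem:ext-quot}
Suppose that $F_1,F_2$ are $\cC$-hereditarily conjugacy separable and that $g_x$ lies in the closure of $g^G$ in $G$. Then $\psi_1(x)\in J_2Z(e)J_1$ for every lift $e$ of $\bar g$ to an admissible $\cC$-extension $\pi:E\to P$.
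\end{lemma}

\begin{proof}
Consider the group
\[\widetilde G=\{(f_1,f_2,a)\in\FF\times E\mid\psi_1(f_1)=\psi_2(f_2)=\pi(a)\}.\]
It maps onto $G$ with finite kernel $A\cong\ker\pi$. Let $\Omega$ be the closure of the conjugacy class of $(g_1,g_2,e)$ in $\widetilde G$. The set $\Omega A$ is closed, so the image of $\Omega$ in $G$ is closed by Lemma~\ref{lem:top}.(i). This image contains $g^G$, and hence $g_x$. Thus $(xg_1x^{-1},g_2,e')\in\Omega$ for some $e'\in E$.

Now project $\widetilde G$ to the pull-backs $\widetilde F_1$ and $\widetilde F_2$. Both are $\cC$-conjugacy separable by Lemma~\ref{lem:finite-by}. Hence $(g_1,e)$ is conjugate to $(xg_1x^{-1},e')$ in $\widetilde F_1$, and $(g_2,e)$ is conjugate to $(g_2,e')$ in $\widetilde F_2$. The $E$-coordinates $e_1,e_2$ of the two conjugators satisfy
\[e_1ee_1^{-1}=e'=e_2ee_2^{-1},\qquad\pi(e_1)\in\psi_1(x)J_1,\qquad\pi(e_2)\in J_2.\]
So $e_2^{-1}e_1\in\C_E(e)$, and $\psi_1(x)\in\pi(e_1)J_1\subseteq J_2Z(e)J_1$.
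\end{proof}

\subsection{Proofs of the criteria}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix $g\in G$. Since $F_1,F_2$ are $\cC$-conjugacy separable and $G$ projects onto $F_2$, every element of the closure of $g^G$ is $G$-conjugate to some $g_x$. The trivial extension $E=P$ is admissible, so the right-hand side of \eqref{eq:general} is contained in $\C_P(\bar g)$. By Lemmas~\ref{lem:quot-ext} and~\ref{lem:ext-quot}, $g_x$ lies in the closure of $g^G$ if and only if $\psi_1(x)$ belongs to this right-hand side. Comparing with \eqref{eq:conj}, we see that $g^G$ is closed if and only if \eqref{eq:general} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G$ is $\cC$-conjugacy separable, and let $\bar g\in P$. By Lemma~\ref{lem:acyl} there are $g_i\in\psi_i^{-1}(\bar g)$ with $\C_{F_i}(g_i)=\langle g_i\rangle$. Then $g=(g_1,g_2)\in G$ and $J_1=J_2=\langle\bar g\rangle$. Let $x\in F_1$ be such that $\psi_1(x)\in Z(e)$ for all lifts $e$ of $\bar g$ to $\cC$-extensions. By Lemma~\ref{lem:quot-ext}, $g_x$ lies in the closure of $g^G$, which is $g^G$. So $\psi_1(x)\in\langle\bar g\rangle$ by \eqref{eq:conj}, as required.

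For the converse, note that in cases (a) and (b) the factors are $\cC$-hereditarily conjugacy separable and every $\cC$-extension is admissible. This follows from Lemmas~\ref{lem:top}.(iii) and~\ref{lem:split} for a free factor, and from Lemma~\ref{lem:special} otherwise. By Theorem~\ref{thm:general}, it is enough to verify \eqref{eq:general} for each $(g_1,g_2)\in G$.

If $g_1=1$ or $g_2=1$ then both sides equal $P$. Otherwise each $\C_{F_i}(g_i)$ is infinite cyclic, so there are finite sets $T_1,T_2\subseteq P$ with $J_2=T_2\langle\bar g\rangle$ and $J_1=\langle\bar g\rangle T_1$. Let $y\in P\setminus J_2J_1$. The finite set $T_2^{-1}yT_1^{-1}$ is disjoint from $\langle\bar g\rangle$. By the assumption on $P$ and Remark~\ref{rem:directed}, it is disjoint from $Z(e)$ for some lift $e$ of $\bar g$ to a $\cC$-extension. Hence $y\notin T_2Z(e)T_1=J_2Z(e)J_1$, which proves \eqref{eq:general}.
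\end{proof}

\section{An exotic residually finite group}\label{sec:example}
In this section we prove Theorem~\ref{thm:example} and its corollaries. Groups carry their pro-$\cS$ topologies unless another topology is specified.

\subsection{A profinite integer}
Let $\cO=\Z[\sqrt3]$, with trace map $\tr$, and let $\e=2+\sqrt3$, a unit of norm $1$. For $\nu\in\hZ$ the power $\e^\nu$ is defined in the profinite completion $\widehat\cO$, and $\tr(\e^\nu)=\e^\nu+\e^{-\nu}\in\hZ$.

\begin{lemma}\label{lem:lambda}
The map $f:\hZ\to\hZ$, $f(\nu)=1+6\tr(\e^\nu)$, has a unique fixed point $\lambda$. Moreover, $\lambda_p\notin\Q$ for every prime $p$.
\end{lemma}

\begin{proof}
We have $\e^2=7+4\sqrt3$ and $\e^3=26+15\sqrt3$. For $p\ge5$ the ring $\cO/p\cO$ is $\mathbb F_p\times\mathbb F_p$ or $\mathbb F_{p^2}$. So the order of $\e$ modulo $p$ divides $2$ if $p=2$, divides $6$ if $p=3$, and divides $p^2-1$ otherwise. Its order modulo $p^r$ divides $p^{r-1}$ times this number. Because of the factor $6$ in $f$, it follows that for all $p$ and $r\geq1$ the residue of $f(\nu)$ modulo $p^r$ depends only on $\nu$ modulo $p^{r-1}c_p$. Here $c_2=1$, $c_3=2$ and $c_p=p^2-1$ for $p\ge5$. All prime divisors of $c_p$ are smaller than $p$.

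Let $\Sigma$ be the set of $n\in\N$ such that some iterate of $f$ is constant modulo $n$. All later iterates then take the same constant value. The set $\Sigma$ contains $1$, is closed under least common multiples, and contains $p^r$ whenever it contains $p^{r-1}c_p$. Induction on $p$, and then on $r$, gives $\Sigma=\N$. Thus the iterates of $f$ converge to a constant $\lambda$, which is the unique fixed point of the continuous map $f$.

Suppose that $\lambda_p=b/c$ with $b\in\Z$ and $c\in\N$. Embed $\cO$ in a finite extension $k$ of $\Q_p$. This induces a continuous ring homomorphism $\widehat\cO\to k$, and we let $\eta$ be the image of $\e^\lambda$. Then $\lambda_p=1+6d$, where $d=\eta+\eta^{-1}$. The group of integral units of $k$ has an open pro-$p$ subgroup, of index $m$ say. Since $(c\lambda-b)_p=0$, we get
\[\eta^{mc}=\e^{mb}.\]
Hence $\eta^{\pm1}$ are algebraic integers, so the rational number $d$ is an integer. Then $n=|\lambda_p|=|1+6d|$ is an integer greater than $|d|$. In a complex embedding of $\Q(\e,\eta)$, the numbers $\eta$ and $\eta^{-1}$ have absolute values $(2+\sqrt3)^{\pm n}$, in some order. Thus $|d|\ge3^n-1\ge n$, a contradiction.
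\end{proof}

From now on $\Lambda=\Z+\Z\lambda$ is regarded as an additive subgroup of $\hZ$, and it carries the \emph{topology induced from $\hZ$}. By Lemma~\ref{lem:lambda}, $\Lambda\cong\Z^2$ and no non-zero element of $\Lambda$ is a zero divisor in $\hZ$.

\subsection{Free groups on coset spaces}

\begin{lemma}\label{lem:cyclic}
{\rm(i)} A group with a free co-$\cS$ subgroup is cyclic subgroup $\cS$-separable.

{\rm(ii)} Let $\rho:W\to B$ be a homomorphism, where $W$ is residually-$\cS$ and $B$ is cyclic subgroup $\cS$-separable. If $\rho(w)$ has infinite order then $\langle w\rangle$ is closed in $W$.
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:top}.(ii) we may assume that the group is free, and so residually-$p$ for all $p$. The centralizer of $w\ne1$ is a closed cyclic subgroup $\langle r\rangle$, with $w=r^k$ for some $k\ge1$. There is a finite nilpotent quotient in which $k$ divides the order of $r$, and it separates $\langle w\rangle$ from $\langle r\rangle\setminus\langle w\rangle$.

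(ii) Let $w'$ lie in the closure of $\langle w\rangle$. Multiplying it by a power of $w$, we may assume that $\rho(w')=1$. For each $n\in\N$, the element $w'$ lies in the closure of $w^i\langle w^n\rangle$ for some $0\le i<n$. Applying $\rho$ shows that $i=0$. So $w'$ lies in the closure of $\langle w^n\rangle$ for all $n$. It therefore dies in every finite solvable quotient, and $w'=1$.
\end{proof}

For a set $X$ let $\Phi(X)$ be the free group with basis $\{t_x\}_{x\in X}$. For $Y\subseteq X$ put
\[\Phi_0(Y)=\langle t_yt_z^{-1}\mid y,z\in Y\rangle\leqslant\Phi(Y)\leqslant\Phi(X).\]
A reduced word lies in $\Phi_0(Y)$ if and only if it has the form $t_{y_1}t_{y_2}^{-1}\cdots t_{y_{2k-1}}t_{y_{2k}}^{-1}$ with all $y_i\in Y$. If $y_0\in Y$, then $t_{y_0}$ and the elements $t_xt_{y_0}^{-1}$, $x\neq y_0$, form a basis of $\Phi(X)$. Hence $\Phi_0(Y)$ is a free factor of $\Phi(X)$.

Given groups $S\leqslant B$ and $X=B/S$, we consider the HNN-extension
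\[W(B,S)=\langle B,t\mid tat^{-1}=a,\ a\in S\rangle=\Phi(X)\rtimes B,\qquad t_{bS}=btb^{-1}.\]
For a co-$\cS$ subgroup $U\lhd B$, let $X_U$ be the finite set of $U$-orbits in $X$. We write $x_U$ and $Y_U$ for the images of $x\in X$ and $Y\subseteq X$. There is a natural epimorphism
\[q_U:W(B,S)\to W_U=\Phi(X_U)\rtimes B/U,\]
and $\Phi(X_U)$ is a free co-$\cS$ subgroup of $W_U$.

We call $Y\subseteq X$ \emph{closed} if its preimage in $B$ is closed. Equivalently, for each $x\notin Y$ we have $x_U\notin Y_U$ for all sufficiently small $U$. A function $h:Y\to\Lambda$ is \emph{uniformly continuous} if for each $n\in\N$ its reduction modulo $n\hZ$ factors through $Y_U$ for some $U$.

\begin{lemma}\label{lem:W}
Let $B$ be torsion-free and cyclic subgroup $\cS$-separable, and let $S$ and $R$ be closed subgroups of $B$. Put $X=B/S$ and $W=W(B,S)$, and let $Y\subseteq X$ be non-empty, closed and $R$-invariant.
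\begin{itemize}
\item[(i)] $W$ is torsion-free and cyclic subgroup $\cS$-separable.
\item[(ii)] The subgroups $\Phi(Y)R$ and $\Phi_0(Y)R$ are closed in $W$.
\item[(iii)] If $R$ is free of finite rank and acts freely on $Y$ with finitely many orbits, then $\Phi_0(Y)R$ is free of finite rank.
\item[(iv)] Let $h:Y\to\Lambda$ be uniformly continuous, and suppose that for each $r\in R$ the difference $h(ry)-h(y)$ does not depend on $y$. Then there is a homomorphism $\phi:\Phi_0(Y)R\to\Lambda$ with $\phi(t_yt_z^{-1})=h(y)-h(z)$ and $\phi(R)=0$. It is continuous for the topology induced from $W$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Both $\Phi(X)$ and $B$ are torsion-free, hence so is $W$. As $S$ is closed, a finite subset of $X$ injects into $X_U$ for all sufficiently small $U$. So each finitely generated subgroup of $\Phi(X)$ is mapped injectively by some $q_U$. Together with Lemma~\ref{lem:cyclic}.(i) and the fact that $\Phi(X)=\ker(W\to B)$ is closed, this shows that $\langle w\rangle$ is closed for all $w\in\Phi(X)$. In particular $W$ is residually-$\cS$. For $w\notin\Phi(X)$, apply Lemma~\ref{lem:cyclic}.(ii) to $W\to B$.

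(ii) Let $wb$ lie in the closure of $\Phi_0(Y)R$, where $w\in\Phi(X)$ and $b\in B$. Then $b\in R$, so we may assume that $b=1$. Choose $U$ so that the indices of the letters of $w$ stay distinct in $X_U$, and those outside $Y$ stay outside $Y_U$. The subgroup $\Phi_0(Y_U)$ is a retract of $\Phi(X_U)$, so it is closed in $\Phi(X_U)$, and hence in $W_U$. The image $q_U(\Phi_0(Y)R)$ is a finite union of its cosets, so it is closed and contains $q_U(w)$. Thus $q_U(w)\in\Phi_0(Y_U)$, and the description by reduced words gives $w\in\Phi_0(Y)$. The same argument works for $\Phi(Y)R$.

(iii) Let $y_1,\dots,y_k$ represent the orbits. Then $\Phi(Y)R=R*\langle t_{y_1}\rangle*\dots*\langle t_{y_k}\rangle$ is free. Its subgroup $\Phi_0(Y)R$ is generated by $R$, $t_{y_1}Rt_{y_1}^{-1}$ and the elements $t_{y_i}t_{y_1}^{-1}$, because
\[t_{ry_i}t_{y_1}^{-1}=r\,(t_{y_i}t_{y_1}^{-1})\,(t_{y_1}r^{-1}t_{y_1}^{-1}).\]

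(iv) The homomorphism $\Phi(Y)\to\Lambda$, $t_y\mapsto h(y)$, is $R$-invariant on $\Phi_0(Y)$. So $\phi$ exists. Given $n$, choose $U$ such that $h$ modulo $n\hZ$ factors through $Y_U$. Then $\phi(wr)$ modulo $n\hZ$ depends only on the image of $wr$ in the finite solvable quotient $(\Z/n)[X_U]\rtimes B/U$ of $W$.
\end{proof}

\subsection{Encoding the fixed point equation}
Let $V=\Z\oplus\cO\cong\Z^3$, and let $Q=V\rtimes\langle\sigma\rangle$, where $\sigma$ has infinite order and acts by $(i,\xi)\mapsto(i,\e\xi)$. The group $Q$ is torsion-free and polycyclic. Its finite quotients are solvable, so by Mal'cev's theorem all of its subgroups are closed (see \cite[Ch.~1]{Segal}). Identify $Q/\langle\sigma\rangle$ with $V$, and put
\[B=W(Q,\langle\sigma\rangle)=\Phi(V)\rtimes Q.\]
The element $\alpha=(1,0)\sigma\in Q$ acts on $V=Q/\langle\sigma\rangle$ by $(i,\xi)\mapsto(i+1,\e\xi)$.

For $m\in\N$ let $k_m$ be $m$ times the order of $\e$ modulo $m$, and let $U_m=mV\langle\sigma^{k_m}\rangle$. This is a co-$\cS$ subgroup of $Q$ whose orbits on $V$ are the cosets of $mV$. We shorten the subscript $U_m$ to $m$. Since $\alpha^i=(i,0)\sigma^i$ and $m$ divides $k_m$,
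\begin{equation}\label{eq:meet}
\text{the images of $\langle\alpha\rangle$ and $V$ in $Q/U_m$ intersect trivially.}
\end{equation}

For $\nu\in\hZ$ consider the points $y_\nu=(\nu-1,\e^\nu)$ and $z_\nu=(\nu,0)$ of the profinite completion $\widehat V$, and put
\[Y=\{y_i,z_i\mid i\in\Z\}\subseteq V,\qquad T=\{(6\tr\xi,\xi)\mid\xi\in\cO\}\leqslant V.\]
The set $Y$ consists of two free $\langle\alpha\rangle$-orbits. The closures of $Y$ and $T$ in $\widehat V$ are
\[\overline Y=\{y_\nu,z_\nu\mid\nu\in\hZ\},\qquad\overline T=\{(6\tr\xi,\xi)\mid\xi\in\widehat\cO\}.\]
They meet $V$ in $Y$ and $T$ respectively, so $Y$ and $T$ are closed. By Lemma~\ref{lem:lambda},
\begin{equation}\label{eq:YT}
\overline Y\cap\overline T=\{z_0,y_\lambda\},\qquad Y\cap T=\{z_0\}=\{0\}.
\end{equation}

Define a continuous function $h:\overline Y\to\hZ$ by $h(y_\nu)=\lambda-\nu$ and $h(z_\nu)=-\nu$. Then $h(Y)\subseteq\Lambda$, and $h(\alpha y)-h(y)=-1$ for all $y\in Y$. Also, $h$ vanishes on $\overline Y\cap\overline T$. For $n\in\N$, the reduction of $h$ modulo $n\hZ$ is locally constant on the compact set $\overline Y$, and its support is a compact set disjoint from $\overline T$. Therefore there is $m\in\N$ such that
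\begin{equation}\label{eq:h}
\text{$h$ modulo $n\hZ$ factors through $Y_m$ and vanishes on $Y_m\cap T_m$.}
\end{equation}

Now consider the subgroups
\[R=\Phi_0(Y)\langle\alpha\rangle\quad\text{and}\quad S=\Phi(T)T=\langle t_0\rangle*T\cong\Z*\Z^2\]
of $B$. By Lemma~\ref{lem:W}, $B$ is torsion-free and cyclic subgroup $\cS$-separable, $R$ and $S$ are closed in $B$, and $R$ is free of finite rank. The same lemma turns $h$ into a homomorphism $\phi:R\to\Lambda$.

\begin{lemma}\label{lem:RS}
The subgroups $R,S\leqslant B$ have the following properties:
\begin{itemize}
\item[(i)] $R\cap S=\{1\}$;
\item[(ii)] $RS$ is closed in $B$;
\item[(iii)] for each $n\in\N$ there is a co-$\cS$ subgroup $U\lhd B$ with $\phi(R\cap US)\subseteq n\hZ$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) As $\langle\alpha\rangle$ and $T$ intersect trivially in $Q$, we have $R\cap S=\Phi_0(Y)\cap\Phi(T)$. By \eqref{eq:YT} this equals $\Phi_0(Y)\cap\langle t_0\rangle=\{1\}$.

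(ii) Let $w$ lie in the closure of $RS=\langle\alpha\rangle\Phi_0(Y)\Phi(T)T$. After multiplying $w$ on the left by a power of $\alpha$, we may assume that its image in $Q$ is some $v\in V$. By \eqref{eq:meet}, $v_m\in T_m$ for all $m$, so $v\in T$. Multiplying on the right by the inverse of $v$, we may assume that $w\in\Phi(V)$.

We use the basis $c_0=t_0$, $c_v=t_vt_0^{-1}$ ($v\neq0$) of $\Phi(V)$, and the analogous basis of $\Phi(V_m)$. The subgroups $\Phi_0(Y_m)$ and $\Phi(T_m)$ are generated by the parts of this basis indexed by $I=Y_m\setminus\{0\}$ and $J=T_m$. Let $\rho_I$, $\rho_J$, $\rho_{I\cap J}$ be the retractions of $\Phi(V_m)$ which kill the basis elements outside the indicated sets. Substituting a product $a=a_1a_2$, with $a_1\in\Phi_0(Y_m)$ and $a_2\in\Phi(T_m)$, one checks that
\[\Phi_0(Y_m)\Phi(T_m)=\{a\in\Phi(V_m)\mid a=\rho_I(a)\rho_{I\cap J}(a)^{-1}\rho_J(a)\}\]
(cf.\ the use of commuting retractions in \cite{M-RAAG}). Hence this set is closed in $\Phi(V_m)$, and so in $\Phi(V_m)\rtimes Q/U_m$.

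The set $q_m(RS)$ is a finite union of two-sided translates of it. So $q_m(RS)$ is closed and contains $q_m(w)$. By \eqref{eq:meet} we obtain $q_m(w)\in\Phi_0(Y_m)\Phi(T_m)$ for every $m$. In other words, the reduced form of $q_m(w)$ is a word with indices in $I$ followed by a word with indices in $J$.

Write $w$ as a reduced word in the $c_v$, and let $V'\subset V$ consist of $0$ and the indices which occur. Choose $m$ so that $V'$ injects into $V_m$, the image of $V'\setminus Y$ misses $Y_m$, and the image of $V'\setminus T$ misses $T_m$. Then $w$ is a word with indices in $Y\setminus\{0\}$ followed by a word with indices in $T$. Thus $w\in RS$.

(iii) Take $m$ as in \eqref{eq:h}, and let $U$ be the kernel of $B\to(\Z/n)[V_m]\rtimes Q/U_m$. Suppose that $r=w\alpha^i\in US$, where $w\in\Phi_0(Y)$. Then the image of $w$ in $(\Z/n)[V_m]$ is supported on $Y_m\cap T_m$. The residue of $\phi(r)=\phi(w)$ modulo $n\hZ$ is obtained by pairing this vector with $h$, so it is zero.
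\end{proof}

A second application of Lemma~\ref{lem:W} gives the input for the rope trick.

\begin{prop}\label{prop:K}
There exist a cyclic subgroup $\cS$-separable group $K$ with a finite classifying space, a closed free subgroup $L\leqslant K$ of finite rank, and a homomorphism $\theta:L\to\Lambda$ such that
\begin{itemize}
\item[(i)] $\theta$ is continuous for the topology induced on $L$ from $K$;
\item[(ii)] every normal subgroup of finite index in $K$ contains an element $l\in L$ with $\theta(l)\in\lambda+\Z$.
\end{itemize}
\end{prop}

\begin{proof}
Put $K=W(B,S)$, and call its stable letter $u$. This group is obtained from $Q=\Z^3\rtimes\Z$ by an HNN-extension over $\Z$, followed by one over $\Z*\Z^2$. So it has a finite classifying space.

By Lemma~\ref{lem:RS}.(i),(ii), the set $Y'=RS/S\subseteq B/S$ is a closed free $R$-orbit. Define $h':Y'\to\Lambda$ by $h'(rS)=\phi(r)$, so that $h'(ry)-h'(y)=\phi(r)$ for all $y\in Y'$. If $r_1S$ and $r_2S$ lie in the same orbit of a normal subgroup $U\lhd B$, then $r_2^{-1}r_1\in R\cap US$. Hence $h'$ is uniformly continuous by Lemma~\ref{lem:RS}.(iii).

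Lemma~\ref{lem:W} now shows that $K$ is cyclic subgroup $\cS$-separable, and that $L=\Phi_0(Y')R$ is closed and free of finite rank. It also provides a continuous homomorphism $\theta:L\to\Lambda$ with
\[\theta(rur^{-1}u^{-1})=h'(rS)-h'(S)=\phi(r)\quad\text{for all }r\in R.\]

To prove (ii), let $N\lhd K$ have finite index $m$, so that $mV\subseteq N$. Since $y_\lambda\in\overline T$, there are $i\in\Z$ and $v\in T$ with $y_i\equiv v\pmod{mV}$. Then $t_{y_i}\equiv t_v$ modulo $N$, these being the conjugates of $t_0$ by $y_i$ and by $v$. So $r=t_{y_i}t_0^{-1}\in R$ is congruent modulo $N$ to $t_vt_0^{-1}\in S$, which commutes with $u$. Thus $l=rur^{-1}u^{-1}$ lies in $L\cap N$, and $\theta(l)=h(y_i)-h(z_0)=\lambda-i$.
\end{proof}

\subsection{The examples}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Take $K$, $L$ and $\theta$ from Proposition~\ref{prop:K}. Let $D=K\times\Lambda$, and let $P$ be the HNN-extension
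\[P=\langle D,s\mid s(l,0)s^{-1}=(l,\theta(l)),\ l\in L\rangle.\]
Since $D$ and $L$ have finite classifying spaces, so does $P$. We identify $K$ and $\Lambda$ with the direct factors of $D$.

Consider any finite quotient of $P$. By Proposition~\ref{prop:K}.(ii) it kills some $l\in L$ with $\theta(l)=\lambda-i$, $i\in\Z$. By the defining relations it also kills $\lambda-i\in\Lambda$. This proves claim (ii), with $g$ and $x$ being the basis elements $1$ and $\lambda$ of $\Lambda$. We prove claim (i) in three steps.

\smallskip
\emph{Step 1: virtually free quotients.} Let $n\in\N$, and let $U\lhd K$ be a co-$\cS$ subgroup with $\theta(L\cap U)\subseteq n\hZ$. By Proposition~\ref{prop:K}.(i), this holds for all sufficiently small $U$. Put $\bar K=K/U$ and $\bar D=\bar K\times\hZ/n\hZ$, and let $\bar L$ be the image of $L$ in $\bar K$. Then $\theta$ induces $\bar\theta:\bar L\to\Z/n$, and $P$ maps onto the HNN-extension
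\[P_{U,n}=\langle\bar D,s\mid s(l,0)s^{-1}=(l,\bar\theta(l)),\ l\in\bar L\rangle.\]

Using representatives of the right cosets of $\bar L$, choose a function $\beta:\bar K\to\Z/n$ with $\beta(lk)=\bar\theta(l)+\beta(k)$ for all $l\in\bar L$ and $k\in\bar K$. Let $\bar D$ act on itself by left translations, and let $s$ act by $(k,j)\mapsto(k,j+\beta(k))$. The defining relations are satisfied, so we get a homomorphism from $P_{U,n}$ to the finite solvable group $(\Z/n)\wr\bar K$ which is injective on $\bar D$. Its kernel acts freely on the Bass--Serre tree, and so is free. By Lemma~\ref{lem:cyclic}.(i), $P_{U,n}$ is cyclic subgroup $\cS$-separable.

\smallskip
\emph{Step 2: closures of cyclic subgroups.} We use the standard method for HNN-extensions (cf.\ \cite{BT}). Let $\tau$ be the product topology on $D=K\times\Lambda$. It is Hausdorff, and the kernels of the maps $D\to\bar D$ from Step~1 form a basis of neighbourhoods of the identity. The associated subgroups of $P$ are $L\times\{0\}$ and the graph of $\theta$. Both are $\tau$-closed, since $L$ is closed and $\theta$ is continuous. Consequently, any finite collection of reduced, or cyclically reduced, words in $P$ remains so in $P_{U,n}$ once the kernel of $D\to\bar D$ is small enough.

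By Britton's lemma, an element of $P$ outside a $\tau$-closed subset of $D$ therefore stays outside the image of this subset in some $P_{U,n}$. That image is finite, and hence closed. Thus every $\tau$-closed subset of $D$ is closed in $P$. In particular, $P$ is residually-$\cS$.

We claim that $\langle a\rangle$ is closed in $P$ unless $a$ is conjugate into $\Lambda$. If $a\in D\setminus\Lambda$, apply Lemma~\ref{lem:cyclic}.(ii) to the retraction $P\to K$ which kills $s$ and $\Lambda$; here we use that $K$ is torsion-free. If $a$ is not conjugate into $D$, we may assume that it is cyclically reduced and involves $s$. Let $b\notin\langle a\rangle$ have $s$-length $\ell$. Choose $P_{U,n}$ in which $a$ stays cyclically reduced and $ba^{-i}$ stays non-trivial for all $|i|\le\ell$. For $|i|>\ell$ the image of $a^i$ has $s$-length greater than $\ell$. So the image of $b$ lies outside the image of $\langle a\rangle$, which is closed by Step~1. This proves the claim.

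\smallskip
\emph{Step 3: central extensions.} Let $a,b\in P$ with $b\notin\langle a\rangle$. We must find a lift $e$ of $a$ to an $\cS$-extension with $b\notin Z(e)$. By Lemma~\ref{lem:between}.(ii) we may assume that $b$ lies in the closure of $\langle a\rangle$. By Step~2, after conjugating both elements we have $a\in\Lambda\setminus\{0\}$, and $b$ lies in the $\tau$-closed set $\Lambda\cap a\hZ$.

The elements $a,b\in\Lambda$ are linearly independent. Otherwise $a=i\mu$ and $b=j\mu$ for some $\mu\in\Lambda\setminus\{0\}$ and $i,j\in\Z$. As $\mu$ is not a zero divisor in $\hZ$, this gives $j\in i\hZ\cap\Z=i\Z$, so $b\in\langle a\rangle$, a contradiction.

Let $H$ be the integral Heisenberg group, with centre $\langle z\rangle$, and identify $H/\langle z\rangle$ with $\Lambda$. Since $L$ is free, $\theta$ lifts to a homomorphism $\tilde\theta:L\to H$. Form the HNN-extension
\[\widetilde P=\langle K\times H,s\mid s(l,z^j)s^{-1}=(l,\tilde\theta(l)z^j),\ l\in L,\ j\in\Z\rangle.\]
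The element $z$ is central and of infinite order in $\widetilde P$, and $\widetilde P/\langle z\rangle=P$. Any lifts of $a$ and $b$ have commutator $z^d$, where $d\ne0$ is, up to sign, the determinant of the pair $a,b$ in $\Lambda\cong\Z^2$. For $n>|d|$, the group $E=\widetilde P/\langle z^n\rangle$ is a central extension of $P$ by $\Z/n$ in which no lift of $a$ commutes with a lift of $b$. This is the required $\cS$-extension.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:answer}]
By Theorem~\ref{thm:main} and Proposition~\ref{prop:agree}, (2) implies (1).

Conversely, let $P$ be the group from Theorem~\ref{thm:example}. Take an epimorphism $\psi:F\to P$ with $F$ free of finite rank, and let $G\leqslant F\times F$ be the fibre product of $\psi$ with itself. As $P$ contains $\Z^2$, the group $F$ is non-abelian and $G$ is full. By Lemma~\ref{lem:123}, $G$ is finitely generated. By Theorem~\ref{thm:main}.(a) it is $\cS$-conjugacy separable, and hence $\cC$-conjugacy separable for all $\cC\supseteq\cS$. Theorem~\ref{thm:example}.(ii) shows that $P$ is not cyclic subgroup $\cC$-separable for any pseudovariety of finite groups $\cC$.
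\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fp}]
Let $P$ be the group from Theorem~\ref{thm:example}. Rips's construction (\cite{Rips}, see also \cite[Prop.~5.5]{M}) gives a torsion-free group $F$ with a finite $C'(1/6)$ presentation and an epimorphism $\psi:F\to P$ with finitely generated kernel. The group $F$ is hyperbolic, and it is virtually compact special by the theorems of Wise \cite{Wise} and Agol \cite{Agol}. Since $P$ contains $\Z^2$, $F$ is non-elementary and $\ker\psi\neq\{1\}$. The fibre product of $\psi$ with itself is finitely presented by Lemma~\ref{lem:123}, and conjugacy separable by Theorem~\ref{thm:main}.(b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agol} I. Agol, The virtual Haken conjecture. With an appendix by I. Agol, D. Groves and J. Manning. \emph{Documenta Math.} \textbf{18} (2013), 1045--1087.

\bibitem{BT} B. Baumslag, M. Tretkoff, Residually finite HNN extensions. \emph{Comm. Algebra} \textbf{6} (1978), 179--194.

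\bibitem{BBMS} G. Baumslag, M.R. Bridson, C.F. Miller III, H. Short, Fibre products, non-positive curvature, and decision problems. \emph{Comment. Math. Helv.} \textbf{75} (2000), 457--477.

\bibitem{BR} G. Baumslag, J.E. Roseblade, Subgroups of direct products of free groups. \emph{J. London Math. Soc. (2)} \textbf{30} (1984), 44--52.

\bibitem{Bridson-Schur} M.R. Bridson, The Schur multiplier, profinite completions and decidability. \texttt{arXiv:0907.5010}

\bibitem{Bridson} M.R. Bridson, On the conjugacy problem for subdirect products of hyperbolic groups. \texttt{arXiv:2507.05087}

\bibitem{Higman} G. Higman, Subgroups of finitely presented groups. \emph{Proc. Roy. Soc. London Ser. A} \textbf{262} (1961), 455--475.

\bibitem{Lenstra} H.W. Lenstra, Profinite Fibonacci numbers. \emph{Nieuw Arch. Wiskd. (5)} \textbf{6} (2005), no. 4, 297--300.

\bibitem{Lor} K. Lorensen, Groups with the same cohomology as their profinite completions. \emph{J. Algebra} \textbf{320} (2008), 1704--1722.

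\bibitem{LS} R.C. Lyndon, P.E. Schupp, Combinatorial group theory. \emph{Springer-Verlag}, 1977.

\bibitem{MM} A. Martino, A. Minasyan, Conjugacy in normal subgroups of hyperbolic groups. \emph{Forum Math.} \textbf{24} (2012), 889--909.

\bibitem{Mih} K.A. Miha\u{\i}lova, The occurrence problem for direct products of groups. (Russian) \emph{Mat. Sb. (N.S.)} \textbf{70 (112)} (1966), 241--251.

\bibitem{Miller} C.F. Miller III, On group-theoretic decision problems and their classification. Annals of Mathematics Studies, No. 68. \emph{Princeton University Press}, 1971.

\bibitem{M-RAAG} A. Minasyan, Hereditary conjugacy separability of right angled Artin groups and its applications. \emph{Groups Geom. Dyn.} \textbf{6} (2012), 335--388.

\bibitem{M} A. Minasyan, On conjugacy separability of fibre products. \emph{Proc. London Math. Soc. (3)} \textbf{115} (2017), 1170--1206. \texttt{arXiv:1608.03482}

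\bibitem{MZ} A. Minasyan, P. Zalesskii, Virtually compact special hyperbolic groups are conjugacy separable. \emph{Comment. Math. Helv.} \textbf{91} (2016), 609--627.

\bibitem{OpenAI} OpenAI, A torsion-free hyperbolic group that is not residually finite. Preprint (2026), \texttt{github.com/openai/math}

\bibitem{Rips} E. Rips, Subgroups of small cancellation groups. \emph{Bull. London Math. Soc.} \textbf{14} (1982), 45--47.

\bibitem{Segal} D. Segal, Polycyclic groups. \emph{Cambridge University Press}, 1983.

\bibitem{Serre} J.-P. Serre, Galois cohomology. \emph{Springer-Verlag}, 1997.

\bibitem{Wise} D.T. Wise, Cubulating small cancellation groups. \emph{Geom. Funct. Anal.} \textbf{14} (2004), 150--214.

\end{thebibliography}
\end{document}
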